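# Removal of off-resonant cavity feeding by Pauli-blocked pumping of a strongly coupled quantum dot without charge control

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show theoretically that off-resonant cavity feeding by a strongly coupled quantum dot (QD) can be removed without electrical gating or resonant driving. The QD is placed in a Faraday field and pumped on a phonon replica with circularly polarized light, a method we call Pauli-blocked excitation (PBE). For a master equation containing all sixteen s-shell configurations and all photon numbers, we prove that the feeding under ideal PBE is limited by the number of charging and spin-flip events, regardless of pump power and of how long the QD stays charged. The fed fraction of the emission then falls inversely with pump rate, whereas it rises under ordinary quasi-resonant excitation (QRE), and it tends to zero as the events become rare. A converse bound shows that no other pump polarization achieves this, and that none does at zero field. Imperfections are bounded explicitly. For a photonic crystal device in which QRE gave a bare cavity fraction of 0.45, an assumed set of QD parameters gives a fed fraction below 0.02.

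## 1. Introduction

A two-level emitter that is strongly coupled to a cavity emits a polariton doublet. Semiconductor QDs often show a third peak at the bare cavity frequency [1]. Yamaguchi *et al.* traced this peak to detuned configurations, mainly charged excitons (trions) and the biexciton, which feed the cavity with the help of dephasing [2]. Phonons act in a similar way [3], and feeding remains a source of error in current photon source designs [4].

Exciting carriers directly inside the QD reduces the background [5]. Sridharan *et al.* found that QRE lowers the bare cavity fraction *S* from 0.75 to 0.45, but that *S* climbs back to 0.66 at higher power, which they attributed to the biexciton [6]. Growth of the third peak with power was also seen by Ota *et al.* [7], and the peak persists in later photonic crystal experiments [8]. Electrical control of the charge environment helps [9], and Najer *et al.* eliminated bare cavity scattering by combining a gated QD with weak resonant driving [10]. To our knowledge, no method has been shown to remove the feeding of a QD that is free to charge and is pumped away from its emission frequency.

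In this paper we give such a method and derive upper and lower bounds on the feeding. Its ingredients are known. Circular polarization forbids excitation of the biexciton [11], a resident carrier can be optically pumped into a dark spin state [12, 13], and strong coupling survives in a Faraday field [14]. We show that together they allow one laser to drive the polaritons while switching off every other s-shell source of cavity photons. All results are analytical, and no measurements are reported.

## 2. Model of the coupled cavity-QD system

We use the sixteen s-shell configurations of Ref. [2]. The spin states $e_1,h_1$ form the $\sigma^+$ pair (pair 1), and $e_2,h_2$ form the $\sigma^-$ pair (pair 2). With fine structure splitting $\delta$ and Zeeman splitting $Z$, the bright excitons are

$$X=\cos\varphi\,e_1h_1+\sin\varphi\,e_2h_2,\qquad Y=-\sin\varphi\,e_1h_1+\cos\varphi\,e_2h_2,$$

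where $\tan2\varphi=\delta/Z$ and $0\le\varphi\le\pi/4$. The other configurations are the empty dot $G$, four single carriers, $e_1e_2$, $h_1h_2$, two dark excitons $D_{1,2}$, the biexciton $XX$, and four trions. The trions $T_e=e_1h_1e_2$ and $T_h=e_1h_1h_2$ contain pair 1, while $T_e'=e_2h_2e_1$ and $T_h'=e_2h_2h_1$ contain pair 2.

The exciton $X$ is resonant with the cavity. We call every configuration other than $G$ and $X$ a spectator. Spectator transitions are detuned or decoupled from the cavity, so they are described by rates. The master equation is

$$\dot\rho=-ig[a^\dagger\sigma+a\sigma^\dagger,\rho]+\kappa\mathcal D[a]\rho+\gamma^*\mathcal D[\Pi_X]\rho+\sum_{c,c'}\Big(r_{cc'}\mathcal D[s_{cc'}]+f_{cc'}\mathcal D[a^\dagger s_{cc'}]+\alpha_{cc'}\mathcal D[a\,s_{cc'}]\Big)\rho. \tag{1}$$

Here $\sigma=|G\rangle\langle X|$, $s_{cc'}=|c'\rangle\langle c|$, $\Pi_c=|c\rangle\langle c|$ and $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. The sum contains four kinds of process.

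*Pumping.* The pump creates pairs directly in the s-shell, through phonon-assisted absorption [15, 16]. Any polarization state is represented by operators $d_k^\dagger=m_ke_1^\dagger h_1^\dagger+m_k'e_2^\dagger h_2^\dagger$, with rates $r_{cc'}=\sum_k|\langle c'|d_k^\dagger|c\rangle|^2$. We write $P$ for the rate of $G\to X$.

*Recombination.* The exciton $X$ decays outside the cavity at rate $\gamma$. A spectator recombines spontaneously at a total rate $\Gamma_c$. Of this, the part $f_c=\sum_{c'}f_{cc'}\le\eta_{\max}\Gamma_c$ feeds the cavity. Only pairs 1 and 2 can feed. The forbidden pairs $e_1h_2$ and $e_2h_1$ recombine weakly, for example through the out-of-plane dipole, which does not couple to the cavity [2]. We assume that the probability of forbidden decay lies between $b>0$ and $\bar b$ for each trion. The biexciton decays to $Y$ with probability $\beta_Y<1$, and to a dark exciton with probability $\beta_D$.

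*Absorption.* The $\alpha$ terms remove a cavity photon and add pair 1, pair 2 or both. Neither $f$ nor $\alpha$ acts on the resonant transition $G\leftrightarrow X$. We define $\Lambda=\max_c\sum_{c'}(f_{cc'}+\alpha_{cc'})$ and assume $\Lambda<\kappa$.

*Events.* All remaining $r$ terms, such as carrier capture, escape and spin flips, are called events. Their rates are arbitrary and may depend on pump power.

All averages below are stationary. Let $n=a^\dagger a$, $p_c=\langle\Pi_c\rangle$ and $p_0=p_G+p_X$. The total cavity emission, the feeding rate and their ratio are

$$\Phi=\kappa\langle n\rangle,\qquad F=\sum_cf_c\langle(n+1)\Pi_c\rangle,\qquad S=F/\Phi. \tag{2}$$

This $S$ counts every photon that a spectator puts into the cavity. It is the model counterpart of the fitted area ratio of Ref. [6]. We denote the stimulated part of $F$ by $E$ and the photon absorption rate by $A$, so that $E+A\le\Lambda\Phi/\kappa$.

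## 3. Cavity feeding under Pauli-blocked pumping

In ideal PBE, $\varphi=0$ and $m_k'=0$. The pump then cannot act on any configuration containing $e_1$ or $h_1$. A real pump leaks through the transitions $G\to Y$, $X\to XX$, $e_1\to T_e'$ and $h_1\to T_h'$, and we let $\varepsilon P$ be the largest of these four rates. For a small wrong-helicity amplitude $\xi=m'/m$ and small $\varphi$, we have $\varepsilon\lesssim(\sin\varphi+|\xi|)^2$.

We define

$$w=\max\left\{1+\frac{\bar b}{b},\ \frac{1+\beta_D}{1-\beta_Y}\right\}.$$

If recombination rates do not depend on spin or on the other carriers present, then $\bar b=b$, $\beta_D=b$ and $\beta_Y=(1-b)/2$, giving $w=2$. The configurations are sorted into four groups in Table 1.

Table 1. Groups of configurations and their weights $V$.

| Group | Configurations | $V$ |
|---|---|---|
| I | $G,\ X,\ e_1,\ h_1,\ e_1e_2,\ h_1h_2$ | $0$ |
| II | $D_1,\ D_2$ | $1$ |
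| III | $Y,\ XX,\ T_e',\ T_h'$ | $w$ |
| IV | $e_2,\ h_2,\ T_e,\ T_h$ | $1/b$ |

Let $\nu$ be the mean number of events per unit time that bring the QD into group IV, and $\mu$ the mean number that end in groups II or III. Let $\Gamma_T$ be the largest trion recombination rate, and $p_T$ the total population of $T_e$ and $T_h$. Our main result is that, at every pump power,

$$F\le\eta_{\max}\left[\min\left\{\frac{\nu}{b},\ \Gamma_Tp_T\right\}+w(\mu+\varepsilon P)\right]+\frac{w\Lambda}{\kappa}\Phi. \tag{3}$$

To prove Eq. (3) we use a drift argument of the kind that is standard for Markov processes [17]. Consider the bounded operator $V=\sum_cV(c)\Pi_c$. Because $V(G)=V(X)$, it commutes with the Hamiltonian. It is also unaffected by cavity loss and dephasing. Hence $d\langle V\rangle/dt$ is the sum, over transitions, of the probability flow times the change in weight.

Each spontaneous recombination of a spectator lowers $V$ by at least one on average:

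- For $T_e$ and $T_h$, allowed decay stays in group IV, while forbidden decay leads to $e_1$ or $h_1$. The mean drop is at least $b\cdot(1/b)=1$.
- For $T_e'$ and $T_h'$, allowed decay leads to group I and forbidden decay to group IV. The mean drop is at least $w-\bar b/b\ge1$.
- For $XX$, the mean drop is $w(1-\beta_Y)-\beta_D\ge1$.
- For $Y$ and $D_{1,2}$, the drops are $w$ and $1$.

Stimulated recombination removes an allowed pair and never raises $V$. The pump transitions $G\to X$, $Y\to XX$, $e_2\to T_e$ and $h_2\to T_h$ leave $V$ unchanged. The only other pump transitions are the four leaks, which raise $V$ by $w$ and carry a total flow of at most $\varepsilon P$. An absorption raises $V$ by at most $w$. An event raises it by at most $1/b$ if it ends in group IV, and by at most $w$ if it ends in groups II or III. Writing $R=\sum_c\Gamma_cp_c$ for the spontaneous recombination rate of all spectators, we obtain

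$$\frac{d\langle V\rangle}{dt}+R\le\frac{\nu}{b}+w(\mu+\varepsilon P+A). \tag{4}$$

We now repeat the argument with the weight of group IV set to zero. Events entering that group no longer raise $V$. Decays of $T_e$ and $T_h$ no longer lower it, but they contribute at most $\Gamma_Tp_T$ to $R$. Equation (4) therefore also holds, for the new weights, with $\nu/b$ replaced by $\Gamma_Tp_T$. In the steady state the derivative vanishes. Using $F\le\eta_{\max}R+E$ and $wA+E\le w\Lambda\Phi/\kappa$ gives Eq. (3).

Physically, a resident carrier with the wrong spin cycles through a trion until a forbidden decay leaves it Pauli blocked. If that decay has probability $b$, this takes $1/b$ cycles on average, so the coefficient of $\nu$ in Eq. (4) cannot be improved. A stronger pump only completes these cycles sooner. Since Eq. (4) holds at each instant, it can also be integrated over a pulsed pump.

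A small $F$ is useful only if the polaritons remain bright. Let $u$ bound the total rate of the $r$ transitions from either $G$ or $X$ to spectators. We next show that

$$\Phi\ge\frac{p_0P}{K},\qquad K=1+\frac{2\Lambda}{\kappa}+(P+\gamma+u)\tau, \tag{5}$$

where

$$\tau=\frac1\kappa+\frac{\bar\Gamma(1+\Lambda/\kappa)+4\Lambda}{4g^2},\qquad\bar\Gamma=\kappa+P+\gamma+\gamma^*+2u+\Lambda.$$

Let $q_j$ be the probability of $j$ photons, and $p_{c,j}$ the population of $|c,j\rangle$. The coherent flow from $|X,j-1\rangle$ to $|G,j\rangle$ is $J_j=2g\sqrt j\,\mathrm{Im}\langle X,j-1|\rho|G,j\rangle$. For the first rung, Eq. (1) gives

$$0=\dot J_1=2g^2(p_{X,0}-p_{G,1})-\tfrac12\Gamma_1J_1+\kappa J_2, \tag{6}$$

where $\Gamma_1\le\bar\Gamma$ is the sum of the decay and dephasing rates of $|X,0\rangle$ and $|G,1\rangle$.

The net flow between $j-1$ and $j$ photons vanishes. For $j=1$ this implies $J_1\le(\kappa+\Lambda)q_1$. For $j=2$ the feeding flow is at most $2\Lambda q_1$, which implies $J_2\ge-2\Lambda q_1$. Substituting into Eq. (6),

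$$p_{X,0}\le p_{G,1}+\frac{\bar\Gamma(\kappa+\Lambda)+4\kappa\Lambda}{4g^2}\,q_1.$$

Both $q_1$ and $p_{G,1}+\sum_{j\ge1}p_{X,j}$ are at most $\langle n\rangle$, so $p_X\le\tau\Phi$.

Finally, $n+\Pi_X$ commutes with the Hamiltonian. It increases at a rate of at least $Pp_G$, and decreases at a rate of at most $\Phi+2A+(\gamma+u)p_X$. Thus $Pp_G\le(1+2\Lambda/\kappa)\Phi+(\gamma+u)p_X$. Adding $Pp_X$ to both sides and using $p_X\le\tau\Phi$ proves Eq. (5).

Combining Eqs. (3) and (5), we find

$$S\le\frac{\eta_{\max}K}{p_0}\left[\frac{\min\{\nu/b,\ \Gamma_Tp_T\}+w\mu}{P}+w\varepsilon\right]+\frac{w\Lambda}{\kappa}. \tag{7}$$

For $P\tau\ll1$ the factor $K$ is close to one. At fixed event rates and $p_0$, the contribution of charging therefore falls as $1/P$, down to a floor set by the pump leak and by $\Lambda/\kappa$.

The floor disappears for ideal PBE when absorption is negligible ($\varepsilon=0$, $\alpha=0$). To see this, let $N_s$ be the mean photon number restricted to spectator configurations. These photons are either fed or carried over when the QD leaves $G$ or $X$, so $\kappa N_s\le F+u\langle n\rangle$. Using $E\le\Lambda N_s$ in the last step of the proof of Eq. (3) then gives

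$$S\le\frac{\kappa}{\kappa-\Lambda}\left[\frac{K(\nu/b+w\mu)}{p_0P}+\frac{\Lambda u}{\kappa^2}\right]. \tag{8}$$

Now let all event rates tend to zero while the QD stays neutral for a fixed fraction $p_N>0$ of the time. Equation (4) gives $R\to0$. Provided each neutral spectator has a nonzero recombination rate, their populations vanish and $p_0\to p_N$. Hence $S\to0$ at every fixed pump rate while $\Phi$ stays finite, even for a QD that is charged most of the time. Between events, the QD settles either into a blocked, dark configuration or into the exact two-level dynamics of $G$ and $X$.

## 4. Comparison of Pauli-blocked and conventional quasi-resonant pumping

We now allow any pump polarization and any field. Let $C=\sin2\varphi$, which is the spin concurrence of the electron and hole in $X$. At zero field $C=1$. We also define:

- $P_{\min}=\min\{\sum_k|m_k|^2,\sum_k|m_k'|^2\}$, the pump rate of the weaker helicity;
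- $p_{ch}$, the probability of net charge $\pm1$;
- $f_T$, the smallest trion feeding rate;
- $u_s$, the largest total event rate out of a spectator;
- $\eta$, the smaller value of $f_c/(\Gamma_c+u_s)$ for $c=Y,XX$. At zero field, where $Y$ may be decoupled from the cavity, we take $c=XX$ alone.

The feeding then obeys

$$F\ge\frac{f_T\,p_{ch}\,P_{\min}}{P_{\min}+\Gamma_T+u_s}+\eta\,C^2P\,\frac{p_Gp_X}{p_0}. \tag{9}$$

The first term bounds the trion feeding. Let $p$ be the total trion population and $E_T$ its stimulated emission rate. Every single carrier is pumped at a rate of at least $P_{\min}$, so

$$P_{\min}(p_{ch}-p)\le(\Gamma_T+u_s)p+E_T.$$

The trions feed at a rate of at least $f_Tp+E_T$. Since $f_T\le\Gamma_T$, the first term follows.

The second term bounds the feeding by $Y$ and $XX$. The pump amplitudes for $G\to X$, $G\to Y$ and $X\to XX$ are, respectively,

$$x_k=m_k\cos\varphi+m_k'\sin\varphi,\quad y_k=-m_k\sin\varphi+m_k'\cos\varphi,\quad z_k=m_k\sin\varphi+m_k'\cos\varphi.$$

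They satisfy $z_k=Cx_k+y_k\cos2\varphi$. The Cauchy-Schwarz inequality gives

$$C^2|x_k|^2\le(|y_k|+|z_k|)^2\le\left(p_G|y_k|^2+p_X|z_k|^2\right)\left(p_G^{-1}+p_X^{-1}\right).$$

Summing over $k$, the pump drives a flow of at least $C^2Pp_Gp_X/p_0$ into the set $\{Y,XX\}$. The same flow must leave that set, and the feeding by $Y$ and $XX$ is at least $\eta$ times the outflow. At zero field $z_k=x_k$, so the flow into $XX$ alone is at least $Pp_X$ and the same reasoning applies. This proves Eq. (9).

The second term can be expressed through the brightness. Let $J=\sum_jJ_j$, let $F_{XX}$ be the biexciton feeding, and let $\nu_X$ be the rate of events ending in $X$. The balances for photons and for $X$, together with $|\langle a^\dagger\sigma\rangle|^2\le\langle n\rangle p_X$, give

$$\Phi-F\le J\le Pp_G+F_{XX}/\eta+\nu_X,\qquad J^2\le4g^2p_X\Phi/\kappa. \tag{10}$$

Set $\zeta=1-2S/\eta-\nu_X/\Phi$, which is close to one when feeding and events are rare. If $\zeta>0$, Eq. (10) implies $Pp_G\ge\zeta\Phi$ and $p_X\ge\zeta^2\kappa\Phi/4g^2$. Therefore

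$$S\ge\eta\,\zeta^3\,C^2\,\frac{\kappa\,\Phi}{4g^2}. \tag{11}$$

At zero field, feeding that grows linearly with brightness is thus unavoidable for every pump polarization. Now consider a fixed pump and a QD with $p_{ch},f_T,\eta>0$, and let the events become rare. By Eqs. (9) and (11), $S$ can tend to zero at finite brightness only if $P_{\min}=0$ and $C=0$. These are exactly the conditions for ideal PBE, which is therefore the only pump in this class that removes the feeding.

The converse assumes a pump band that is broad compared with the Coulomb shifts. If these shifts multiply the pump rates of an occupied QD by factors no smaller than some $\theta\le1$, the proof holds with $P_{\min}$ and $C^2$ multiplied by $\theta$.

The cost of PBE is a weaker coupling. For a linearly polarized cavity with zero-field coupling $g_0$, we have $g=g_0\sqrt{(1+C)/2}$, which approaches the reduction by $\sqrt2$ reported in Ref. [14]. The device of Ref. [6] has $Q=13{,}300$ and $g_0/2\pi=18.9$ GHz. It would have $\kappa=152$ ns⁻¹ and $g=84$ ns⁻¹ under PBE, and would remain strongly coupled.

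To illustrate the size of the effect we assume the following QD parameters, which have not been measured for that device:

- The QD is singly charged half of the time, with $f_T=0.2$ ns⁻¹ and $\Gamma_T=0.3$ ns⁻¹. A weak unpolarized pump at zero field then gives $S=0.4$, close to the lowest value in Ref. [6].
- The remaining optical parameters are $\gamma^*=46$ ns⁻¹, $\gamma=0.1$ ns⁻¹, $\Lambda=0.5$ ns⁻¹, $\eta_{\max}=0.7$, $\eta\ge0.2$, $b=0.01$ and $w=2$.
- Events are slow, with $\nu=10^{-5}$ ns⁻¹, $\mu$ and $\nu_X$ at most $10^{-4}$ ns⁻¹, $u\le0.02$ ns⁻¹ and $u_s\le10^{-3}$ ns⁻¹.
- Under PBE, $p_0=0.4$ and $\varepsilon=3\times10^{-3}$. This leak allows for $\delta=30$ µeV, $Z=0.7$ meV and $|\xi|^2=10^{-3}$.

At $P=1$ ns⁻¹ we obtain $\tau=13.8$ ps and $K=1.02$. Equations (5) and (7) give $\Phi\ge0.39$ ns⁻¹ and $S<0.02$.

For the same QD and the same $P$ at zero field, any linearly polarized or unpolarized pump has $P_{\min}\ge P/2$. By Eq. (9) the trions then feed at a rate $F_T\ge0.062$ ns⁻¹. Equation (10) with $p_G\le0.5$ gives

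$$S\ge\min\left\{\frac{F_T}{P/2+\nu_X+F_T},\ \frac{\eta}{1+\eta}\right\}>0.11.$$

For these parameters PBE is thus guaranteed to be more than five times better within the model, and its bound lies more than twenty times below the measured value of 0.45.

We note several limits of these results. First, the pump must fill the s-shell directly, because absorption into a higher shell is not Pauli blocked. Second, charging can be induced by the pump itself [18]. Equation (7) still applies in that case, but if $\nu$ grows with $P$, only the branch $\Gamma_Tp_T/P$ retains the inverse power dependence. Third, other QDs, background emitters and higher-shell complexes [7, 19] lie outside Eq. (1) and would add their own feeding. Finally, a two-level emitter develops a central peak from its higher rungs under strong pumping [20]. This is not off-resonant feeding, and it is avoided by keeping $P\ll\kappa$.

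## 5. Conclusion

In conclusion, we have shown that Pauli-blocked pumping limits the off-resonant feeding of a strongly coupled QD to a bounded number of photons per charging or spin-flip event, apart from explicit leak terms. The fed fraction then decreases with pump power, and in the ideal limit it vanishes at finite brightness with no control of the QD charge. Among broadband pumps that create pairs in the s-shell, no other polarization has this property, and none has it at zero field. These predictions can be tested by measuring the power dependence of the central peak for the two pump helicities in a Faraday field.

## References

1. K. Hennessy *et al.*, Nature **445**, 896 (2007).
2. M. Yamaguchi, T. Asano, K. Kojima and S. Noda, Phys. Rev. B **80**, 155326 (2009); arXiv:0904.3697.
3. U. Hohenester, Phys. Rev. B **81**, 155303 (2010).
4. N. Heinisch *et al.*, arXiv:2602.18153 (2026).
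5. D. Press *et al.*, Phys. Rev. Lett. **98**, 117402 (2007).
6. D. Sridharan, R. Bose, G. S. Solomon and E. Waks, arXiv:1004.4561 (2010).
7. Y. Ota *et al.*, arXiv:0906.4622 (2009).
8. K. Kuruma, Y. Ota, M. Kakuda, S. Iwamoto and Y. Arakawa, arXiv:1803.05618 (2018).
9. N. Chauvin *et al.*, arXiv:0907.3392 (2009).
10. D. Najer *et al.*, Nature **575**, 622 (2019).
11. S. Stufler *et al.*, Phys. Rev. B **73**, 125304 (2006).
12. M. Atatüre *et al.*, Science **312**, 551 (2006).
13. B. D. Gerardot *et al.*, Nature **451**, 441 (2008).
14. H. Kim, T. C. Shen, D. Sridharan, G. S. Solomon and E. Waks, arXiv:1101.0749 (2011).
15. "Optical-phonon mediated exciton energy relaxation with highly preserved spin states in a single quantum dot," arXiv:0803.1037 (2008).
16. S. E. Thomas *et al.*, Phys. Rev. Lett. **126**, 233601 (2021).
17. S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. **25**, 518 (1993).
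18. C. Santori *et al.*, arXiv:cond-mat/0308323 (2003).
19. M. Winger *et al.*, Phys. Rev. Lett. **103**, 207403 (2009).
20. E. del Valle and F. P. Laussy, Phys. Rev. Lett. **105**, 233601 (2010).
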